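# A short proof of the Pinsky–Wajnryb forcing theorem for shear homeomorphisms of the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinsky and Wajnryb proved that a simple pair of periodic orbits of a shear homeomorphism of the torus forces simple orbits and simple pairs with all intermediate rotation numbers. We give an elementary proof. Every simple pair has an explicit model in which an orbit with the mediant rotation number is visible. A winding number and the Brouwer degree on one rectangle show that this orbit survives every isotopy. No Thurston–Nielsen theory, train tracks or symbolic dynamics are used.

## 1. Introduction

### The theorem

A homeomorphism $f$ of the torus is a *shear* if, in suitable axes, it is isotopic to $(x,y)\mapsto(x,y+x)$. Fix a lift of $f$ to the plane. If the $p$-th iterate of the lift carries a point of period $p$ horizontally $q$ times around the torus, the point has *rotation number* $q/p$. Fractions $q/p$ and $q'/p'$ are *Farey neighbours* if $|pq'-p'q|=1$. Their *mediant* is $(q+q')/(p+p')$.

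A *grid* consists of a simple closed curve $a$, the *horizontal loop*, and finitely many disjoint simple closed curves in the vertical homology class, the *vertical loops*, each crossing $a$ once. It cuts the torus into a cyclic row of open rectangles. We write $T_b$ for the Dehn twist about a vertical loop $b$, with the same handedness as $f$, and $\simeq$ for isotopy.

**Definition.** A periodic orbit $X$ is *simple* if there is a grid missing $X$, with one point of $X$ in each rectangle, such that $f\simeq T_b\,g$ rel $X$. Here $b$ is one of the vertical loops, and $g$ preserves $a$ and permutes the vertical loops.

Two simple orbits $X,Y$ of periods $p\ge p'$ form a *simple pair* if there is a grid missing $X\cup Y$, with one point of $X$ and at most one point of $Y$ in each rectangle, such that $f\simeq T_{m'}\,g$ rel $X\cup Y$, where:

* $g$ preserves $a$ and sends every vertical loop except one, $l$, to a vertical loop of the grid. Let $m$ be the vertical loop that is not among these images.
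* The loop $m'=g(l)$ is $m$ pushed across one point of $Y$. That is, $m'$ divides a rectangle adjacent to $m$ in two, and the part next to $m$ contains a point of $Y$ and no point of $X$.

These are Definitions 2.1 and 3.1 of [PW] put into words, with $m'$ drawn disjoint from $m$; see also [P, §3]. They are invariant under conjugation and under isotopy rel the orbits. The map $g$ acts trivially on the homology of the torus, so it respects the orientations of the loops.

**Theorem** ([PW, Theorem 1.1]). *Suppose a shear homeomorphism $f$ has a simple pair with rotation numbers $r<s$. Then $f$ has a simple orbit $Z_t$ of rotation number $t$ for every rational $t\in[r,s]$. These orbits can be chosen so that $Z_t$ and $Z_{t'}$ form a simple pair whenever $t$ and $t'$ are Farey neighbours.*

In [PW] rotation numbers are recorded modulo 1. We compute them all with one lift, so that the interval $[r,s]$ is unambiguous.

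### Previous work

Farey-type forcing in the annulus goes back to Boyland [B1]. For shears, Doeff [D] showed that all intermediate rational rotation numbers are realised, but this does not identify the orbits. The theorem above is due to Pinsky and Wajnryb. Pinsky [P] recently related simple pairs to fibrations of the Whitehead link complement, quoting the forcing theorem from [PW]. I know of no proof other than the original one.

That proof first normalises a "winding" which the definition leaves undetermined. It then applies the Bestvina–Handel algorithm [BH] to obtain a pseudo-Anosov representative, and finds orbits in a Markov partition with $3(p+p')+1$ rectangles. It recognises the new simple pairs by following curves through this partition. Finally it transfers them to $f$ using the unremovability theorems of Asimov–Franks [AF] and Hall [H].

### What is new

The new contribution is the proof, which rests on two observations.

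1. Every simple pair has the same short description: rotate $N$ equally spaced points, perform a Dehn twist, and exchange two neighbouring points. Away from the twist and the exchange this map is a rigid rotation, so the mediant orbit can be written down (§2).
2. This orbit meets a rectangle of periodic points of index $\pm1$, and one integer invariant separates that rectangle from all the points that could cancel it (§3).

All windings are treated at once, so the normalisation [PW, Proposition 3.2] is not needed either.

The final induction on mediants is that of [PW]. Continuing a class of periodic orbits by its index is the idea behind [AF, H]; see also [B2, JZ]. We prove the easy case that we need. Separating periodic points by linking numbers is also a classical idea; see Matsuoka [M].

We use only the following textbook facts.

**(A)** Consider a homeomorphism of a closed disc that fixes the boundary pointwise and preserves a set of marked interior points. Relative to the boundary and these points, it is isotopic to the identity if there is at most one marked point, and to a power of the half twist if there are two [FM, Chapters 2 and 9].

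**(B)** Let $A$ be a finite subset of the torus. A homeomorphism that fixes $A$ pointwise and is uniformly close enough to the identity is isotopic to the identity rel $A$ [E; FM, Chapters 1 and 2].

**(C)** Let $C$ be a planar domain and $v:[0,1]\times C\to\mathbb R^2$ a continuous map. Let $K'$ be a compact, relatively open subset of $v^{-1}(0)$. Then the Brouwer degree of $v(\tau,\cdot)$ around the slice $\{z:(\tau,z)\in K'\}$ is independent of $\tau$. It is zero if the slice is empty [L, Chapter 2].

## 2. The model

Fix coprime integers $M,N$ with $N\ge2$, and an odd integer $n$. We work on the torus $(\mathbb R/N\mathbb Z)\times(\mathbb R/\mathbb Z)$, with the set $P$ of $N$ marked points $(j,0)$, $j\in\mathbb Z/N$. Define three homeomorphisms.

* The rotation $\rho(x,y)=(x+M,y)$.
* The Dehn twist $D$ about $c_0=\{x=\frac12\}$. It is given by $D(x,y)=(x,y+3x-1)$ for $\frac13\le x\le\frac23$, and is the identity elsewhere.
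* The $n$-th power $S$ of the half twist about the segment $e=[0,1]\times\{0\}$, in the following form. The *stadium* is the open $\frac14$-neighbourhood of $e$, and $S$ is the identity outside it. For $0<d<\frac14$, the points at distance $d$ from $e$ form a convex curve. The map $S$ slides this curve clockwise along itself by $\frac n2\min(1,2-8d)$ times its length. Near $e$ this is the rotation by $\pi$ about the midpoint of $e$, which also defines $S$ on $e$.

The *model* is
$$f_0=S\,D\,\rho .$$

Put $g_0=S\rho$ and $c_i=\rho^i(c_0)$. The loops $c_0,\dots,c_{N-1}$ are the circles $x\in\frac12+\mathbb Z$, and only $c_0$ meets the stadium. Hence $g_0^i(c_0)=c_i$ for $0\le i<N$, and $g_0^N(c_0)=S(c_0)$. It follows that
$$f_0=T_{S(c_0)}\,g_0,\qquad g_0^{\,i-N}f_0\,g_0^{\,N-i}\simeq T_{c_i}\,g_0\ \text{ rel }P\quad(0\le i<N).\tag{1}$$

**Lemma 1.**

(a) *The set $P$ consists of two orbits of $f_0$, and they form a simple pair. Their rotation numbers are Farey neighbours with mediant $M/N$.*

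(b) *Up to conjugation and isotopy rel the pair, every simple pair is of this form for some $M,N,n$.*

*Proof.* (a) Choose $0<p<N$ with $pM\equiv1 \pmod N$, and put $p'=N-p$. With indices modulo $N$, the right neighbour of $c_i$ is $c_{i+p}$, and the marked point between them is $w_i=\rho^i(1,0)$. Since $S$ exchanges $w_0=(1,0)$ and $w_{p'}=(0,0)$, there are two orbits,
$$Y=\{w_0,\dots,w_{p'-1}\},\qquad X=\{w_{p'},\dots,w_{N-1}\}.$$
In one period, a point of $X$ advances by $pM-1=:qN$ and a point of $Y$ by $p'M+1=:q'N$. So the rotation numbers are $q/p$ and $q'/p'$, with $q+q'=M$ and $pq'-p'q=1$.

Assume $p\ge p'$; otherwise exchange left with right and $X$ with $Y$. Take $a=\{y=\frac12\}$ and erase the loops $c_p,\dots,c_{N-1}$. Erasing $c_{p+i}$ merges the rectangles of $w_i\in Y$ and $w_{p+i}\in X$. The remaining grid therefore satisfies the conditions on a pair for $T_{c_p}g_0$, with $l=c_{p-1}$, $m=c_0$ and $m'=c_p$.

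Relative to $X$ alone, $c_p$ slides onto $c_0$, so this grid also shows that $X$ is simple. Relative to $Y$ alone, $c_{p'}$ slides onto $c_0$, so the loops $c_0,\dots,c_{p'-1}$ show that $Y$ is simple for $T_{c_{p'}}g_0$. By (1), these conclusions hold for $f_0$.

(b) Use the notation of the definition, and put $N=p+p'$ and $b_i=g^i(m)$. Suppose $m'$ lies to the right of $m$; the other case is symmetric.

If we identify $m'$ with $m$, then $g$ shifts the $p$ vertical loops cyclically. It shifts the points of $X$, which alternate with the loops, in the same way. As $X$ is one orbit, the loops are $b_0=m,\ b_1,\dots,b_{p-1}=l$, and $b_p=m'$.

For $0\le i<p$, let $R_i$ be the rectangle just to the right of $b_i$. Let $R_k$ be the one just to the left of $l$, and let $w$ be the point of $Y$ in $R_0$. For $i<k$, the loop $l$ is not a side of $R_i$, so $g(R_i)=R_{i+1}$. Thus $R_k$ contains $g^k(w)$. It also contains $g^{-1}(w)$, because $w$ lies just to the left of $g(l)$. These two points of $Y$ must coincide, so $k=p'-1$.

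The rectangles with two marked points are therefore $R_i=g^i(R_0)$ for $0\le i<p'$, and $b_{p+i}=g^i(m')$ separates the two points in $R_i$. Hence $a,b_0,\dots,b_{N-1}$ form a grid with one marked point in each rectangle.

In the old grid, the right neighbour of $b_{p'-1}$ was $b_{p-1}$, so that of $b_i$ was $b_{(i-p')\bmod p}$. In the new grid, the right neighbour of $b_i$ is consequently $b_{(i+p)\bmod N}$ for every $i$. So we may choose coordinates in which $a=\{y=\frac12\}$, $X\cup Y=P$ and $b_i=c_i$, where $pM\equiv1\pmod N$.

Now $g\rho^{-1}$ preserves each of the oriented loops $a,c_1,\dots,c_{N-1}$, and after an isotopy it fixes them pointwise. One complementary disc contains the two ends of $e$, and each of the others contains one marked point. By (A), $g\rho^{-1}$ is isotopic rel $P$ to the $n$-th power of the half twist about $e$, for some $n$. This $n$ is odd, since otherwise $P$ would be a single orbit. So $f\simeq T_{c_p}g_0$ rel $P$, and (1) finishes the proof. ∎

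From now on, $X$ and $Y$ denote the two orbits in $P$. The point $z_*=(0,\frac12)$ has $f_0$-orbit
$$Z=\{(j,\tfrac12):j\in\mathbb Z/N\},$$
with rotation number $M/N$.

**Lemma 2.** *The orbit $Z$ is simple, and it forms a simple pair with each of $X$ and $Y$.*

*Proof.* Use the grid formed by $a=\{y=\frac13\}$ and $c_0,\dots,c_{N-1}$. Each rectangle contains one point of $Z$ and one point of $P$. Relative to $Z$ we have $f_0\simeq D\rho$ by (A), so $Z$ is simple.

By (1), $f_0=T_{S(c_0)}g_0$. The map $g_0$ preserves $a$, sends $c_i$ to $c_{i+1}$ for $i<N-1$, and sends $c_{N-1}$ to $S(c_0)$. Forget either one of $X$ and $Y$. The stadium then contains just one marked point, and $c_0$ and $S(c_0)$ pass on opposite sides of it. By (A), the loop $S(c_0)$ is isotopic to $c_0$ pushed across this point. This is the definition of a simple pair, with $Z$ as the longer orbit. ∎

## 3. The mediant orbit persists

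Let $f,f'$ be isotopic to $f_0$ rel $P$, with periodic orbits $O,O'$ disjoint from $P$. Say that $(f,O)$ and $(f',O')$ have the same *type* if some homeomorphism $h\simeq\mathrm{id}$ rel $P$ satisfies $h(O)=O'$ and $h^{-1}f'h\simeq f$ rel $P\cup O$. This is an equivalence relation.

**Proposition 3.** *Every homeomorphism $f_1\simeq f_0$ rel $P$ has a periodic orbit $O$ of rotation number $M/N$ such that $(f_1,O)$ has the type of $(f_0,Z)$.*

*Proof.* Let $f_\tau$, $0\le\tau\le1$, be an isotopy rel $P$.

**Step 1. The equation for periodic points.** Let $S_j,D_j$, for $j\in\mathbb Z/N$, be the conjugates of $S,D$ by the translation $(j,0)$. Since $\rho^N=\mathrm{id}$,
$$f_0^N=(S_0D_0)(S_MD_M)\cdots(S_{(N-1)M}D_{(N-1)M}).\tag{2}$$
As $M$ and $N$ are coprime, *each $S_j$ and each $D_j$ occurs exactly once*.

Lift each factor to the plane so that it fixes $z_*$, keep its name, and call the product $G_0$. The marked points lift to $\mathbb Z^2$. The map $S_j$ is the identity outside its lifted stadiums, and it changes $y$ by less than $\frac12$. We have $D_j(x,y)=(x,y+\psi_j(x))$, where $\psi_j$ is nondecreasing and $\psi_j(0)=0$. The sum $\Psi=\sum_j\psi_j$ equals $i$ on $[i-\frac13,i+\frac13]$ for each integer $i$, and is linear between these intervals. Every factor fixes each point of the rectangle
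$$Q=[-\tfrac13,\tfrac13]\times[\tfrac14,\tfrac34].$$

Continue $G_0$ to lifts $G_\tau$ of $f_\tau^N$. These commute with the translation $(0,1)$, so they act on the cylinder $C=\mathbb R\times(\mathbb R/\mathbb Z)$, and their displacements in the plane define maps
$$v_\tau=G_\tau-\mathrm{id}:C\to\mathbb R^2 .$$
We regard $Q$ also as a subset of $C$. Since $f_\tau$ is a shear, $v_\tau(x+N,y)=v_\tau(x,y)+(0,N)$. Hence
$$K=\{(\tau,z)\in[0,1]\times C: v_\tau(z)=0\}$$
is compact.

If $(\tau,z)\in K$, then $z$ projects to a fixed point of $f_\tau^N$. Its rotation number is determined by the choice of the lift $G_\tau$, so it equals that of $z_*$, namely $M/N$. Its orbit $O(\tau,z)$ therefore has exactly $N$ points. In particular it misses $P$, whose points have smaller periods.

**Step 2. Two locally constant functions on $K$.** The first is the type of $(f_\tau,O(\tau,z))$. Suppose $(\tau',z')\to(\tau,z)$ in $K$. There are homeomorphisms $h\to\mathrm{id}$, supported in $N$ small disjoint discs missing $P$, that carry each $f_\tau^i(z)$ to $f_{\tau'}^i(z')$. Then $h^{-1}f_{\tau'}h$ agrees with $f_\tau$ on $P\cup O(\tau,z)$ and tends to $f_\tau$ uniformly. By (B), the two types are eventually equal.

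The second is a winding number. Let $C^\circ$ be $C$ minus the marked points. The group $H_1(C^\circ)$ is freely generated by one vertical circle and small anticlockwise loops around the marked points. Choose a continuous map $\theta:C^\circ\to\mathbb R/\mathbb Z$ of degree one on each small loop.

Each factor $\phi$ of $G_0$ permutes the classes of the small loops and preserves some vertical circle. So $\theta\circ\phi-\theta$ vanishes on homology, and it has a unique continuous real lift $u_\phi$ with $u_\phi(z_*)=0$. Evaluate each $u_\phi$ at the point to which $\phi$ is applied when computing $G_0(z)$, and add the results. This gives a real lift $u_0$ of $\theta\circ G_0-\theta$.

By homotopy lifting, $u_0$ extends to real lifts $u_\tau$ of $\theta\circ G_\tau-\theta$, continuous in $(\tau,z)$. On $K$ the function $u_\tau(z)$ takes integer values, so it is locally constant.

**Step 3. The zeros of $v_0$ at which $u_0=0$ are exactly the points of $Q$.** Let $z\in\mathbb R^2$ be fixed by $G_0$. Its successive images under the factors of (2) form a closed sequence, which we call its *trajectory*.

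Let $i$ be an integer and $\xi\in[i+\frac14,i+\frac34]$. Every factor other than $S_i$ preserves the line $x=\xi$ and each side of it. So the sign of $x-\xi$ changes at most once along the trajectory. Since the trajectory is closed, the sign does not change at all. This leaves two cases.

* *Column case: the trajectory stays in a column $|x-i|<\frac14$.* The maps $D_j$ raise it by $i$ in total. Among the $S_j$, only $S_{i-1}$ and $S_i$ can move it, and together they change $y$ by less than $1$. So $i=0$, and no $D_j$ moves it.
* *Line case: the trajectory stays on a line $x=\xi\in[i+\frac14,i+\frac34]$.* Among the $S_j$, only $S_i$ can move it. So $|\Psi(\xi)|<\frac12$, that is, $|\xi|<\frac12$. Among the $D_j$, only $D_i$ can then move it.

In both cases the trajectory stays in the strip $|x|<\frac12$. In particular, no $S_j$ is applied at a point of one of its central segments, since it would send such a point out of the strip.

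Join successive points of the trajectory by the arcs along which the $S_j$ slide them and the vertical segments along which the $D_j$ move them. (An arc may make several full turns.) This gives a loop $\Gamma$ in $\mathbb R^2\setminus\mathbb Z^2$.

For each factor $\phi$, the change of $\theta$ along such an arc or segment equals $u_\phi$ at its initial point. Indeed, both are continuous lifts of $\theta\circ\phi-\theta$ that vanish at $z_*$. They are compared on a connected set: the complement of $\mathbb Z^2$ and the central segments for $S_j$, and $\{|x|<\frac12\}\setminus\mathbb Z^2$ for $D_j$. Consequently
$$u_0(z)=\sum_{w\in\mathbb Z^2}\operatorname{wind}(\Gamma,w).\tag{3}$$

Suppose first that all the arcs are constant. Then $x$ is constant and $\Psi(x)=0$, so $|x|\le\frac13$ and the whole trajectory is constant. Thus $z$ lies in no stadium. The stadiums cover the bands $|y-k|<\frac14$, $k\in\mathbb Z$, so $z$ projects into $Q$. Conversely, $v_0$ and $u_0$ vanish on $Q$.

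Suppose now that some arc is not constant, and assume $n>0$. In either case above, $\Gamma$ lies in a single band $|y-k|<\frac14$. The arcs run clockwise, so $\Gamma$ can cross the upward vertical ray from a point $(j,k)$ only from left to right. Hence every term of (3) is at most zero. At least one term is negative:

* In the column case, $\Gamma$ consists of clockwise arcs of convex curves that all surround $(0,k)$. So it winds negatively about $(0,k)$.
* In the line case, the single arc returns to the line $x=\xi$. So it passes around an end of its central segment, and crosses the upward ray from that end.

Thus $u_0(z)<0$. If $n<0$, the arcs run anticlockwise and the same argument gives $u_0(z)>0$.

**Step 4. The degree of $v_0$ around $Q$ is $\pm1$.** Let $Q'$ be a slightly larger concentric rectangle. By Steps 2 and 3, $v_0$ has no zeros in $Q'\setminus Q$. Near $Q$, all the arcs and segments along which the factors move points are short. For $n>0$ we read off the following.

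* Near the bottom side of $Q$, which runs along the tops of stadiums, no factor moves a point to the left.
* Near the top side, no factor moves a point to the right.
* Near the right side, no factor moves a point down, since there the $S_j$ move points horizontally and $\psi_j\ge0$.
* Near the left side, likewise, no factor moves a point up.

So the straight-line homotopy from $v_0$ to the field $(\frac12-y,\;x)$ has no zero on $\partial Q'$, and the degree is $1$. For $n<0$ the horizontal directions are reversed. The comparison field is then $(y-\frac12,\;x)$, and the degree is $-1$.

**Step 5. Conclusion.** Let $K'$ be the set of $(\tau,z)\in K$ for which $u_\tau(z)=0$ and $(f_\tau,O(\tau,z))$ has the type of $(f_0,Z)$. By Step 2, $K'$ is open and closed in the compact set $K$. Its slice at $\tau=0$ is contained in $Q$ by Step 3. That slice is all of $Q$, because $Q$ is connected and contains $z_*$. The cylinder $C$ is homeomorphic to a planar domain, so Step 4 and (C) show that the slice at $\tau=1$ is not empty. ∎

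## 4. Proof of the theorem

Suppose $f$ has a simple pair with rotation numbers $r<s$. By Lemma 1, after a conjugation $f$ is isotopic rel the pair to a model $f_0$. Changing $M$ by a multiple of $N$ to match the chosen lift, we find that $r,s$ are Farey neighbours with mediant $\mu=M/N$. Proposition 3 and Lemma 2 now give:

> $f$ has a simple orbit of rotation number $\mu$ that forms a simple pair with each of the two given orbits.

Apply this statement to the two new pairs, and repeat. We obtain one orbit for each fraction, and a simple pair for each interval, that arises from $[r,s]$ by repeated subdivision at mediants.

It remains to recall why these are all the rationals and all the intervals between Farey neighbours in $[r,s]$. A fraction strictly between two Farey neighbours has denominator at least the sum of theirs. This sum increases with each subdivision, so every rational in $(r,s)$ eventually appears as a mediant.

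Now let $[t,t']\subsetneq[r,s]$ have Farey neighbours as endpoints. One endpoint lies in $(r,s)$, so its denominator is at least that of $\mu$. Hence $\mu\notin(t,t')$, and $[t,t']$ lies in $[r,\mu]$ or in $[\mu,s]$. Repeating this argument, we reach $[t,t']$ after finitely many subdivisions. ∎

## 5. Two remarks

**The forced pairs have no winding.** In [PW, §3], the points of the shorter orbit are joined to the horizontal loop by arcs. The winding records how the image of the last arc turns around a point of the longer orbit; in our model it corresponds to the choice of $n$. In Lemma 2 we may take $a$ to be either of the circles $y=\pm\frac13$, and join the shorter orbit to it by vertical segments of length $\frac13$. These segments and their images under $g_0$ stay in the band $|y|\le\frac13$, which misses $Z$. So, whatever $n$ is, every new pair is a standard pair without winding, as in [PW].

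**No rotation number outside $[r,s]$ is forced.** Use $p,p'$ from the proof of Lemma 1(a), and follow a lifted orbit of $f_0$ in the moving coordinate $x-kM$ at time $k$. It can cross the position $j+\frac12$ only at times $k\equiv jp'\pmod N$. After crossing one such position, it needs at least $p'$ steps to cross the next one on the right, and at least $p$ steps to cross the next one on the left. Every rotation number of $f_0$ therefore lies between $(M-1/p)/N=r$ and $(M+1/p')/N=s$.
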